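\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,cite,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\renewcommand{\d}{{\rm d}}
\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\z}{\bm{z}}
\newcommand{\n}{\bm{n}}
\newcommand{\q}{\bm{q}}
\newcommand{\e}{\bm{e}}
\newcommand{\F}{\bm{F}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Dup}{\overline{D}{}^{2}}
\newcommand{\Dlo}{\underline{D}{}^{2}}

\title{The turnaround surface as a surface of no return}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The turnaround surface of a structure in an accelerating universe is
defined as the boundary of the smallest region around it that no freely
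falling particle can leave and re-enter. In the weak-field limit this
surface exists for every isolated structure, whereas the equipotential
surface proposed earlier can surround the structure only if it is an
ellipsoid. We prove that the enclosed volume is never smaller than the
spherical one, whatever the shape and the internal motions of the
structure. If the mass lies within a fifth of the spherical turnaround
radius, the surface obeys an exact evolution equation and contains all
bound orbits. For such a structure at rest in de Sitter space the volume is
exactly $4\pi M/\Lambda$, for any shape. The volume bound is extended to
scalar-tensor gravity with a massless or massive scalar.
\end{abstract}

\section{Introduction}
\label{sec:1}

The accelerated expansion revealed by distant supernovae
\cite{Riess,Perlmutter} limits the size of bound structures, whether its
cause is dark energy or modified gravity. Around a spherical mass $M$ in a
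Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe with scale factor
$a(t)$, attraction and cosmic repulsion cancel at the (maximum)
{\em turnaround radius}
\begin{equation}
R_*=\left(\frac{M}{\kappa}\right)^{1/3},\qquad
\kappa\equiv\frac{\ddot a}{a}\,.
\end{equation}
This scale has been proposed as a test of the $\Lambda$-Cold Dark Matter
model \cite{Busha,PT} and of its alternatives \cite{Faraoni16,BDRST}; see
Ref.~\cite{Han} for a recent review of halo boundaries.

Much less is known without spherical symmetry. Giusti and Faraoni found that
small non-sphericities do not affect the turnaround size to first order,
under an additional smallness assumption on their gradient \cite{GF1}. For
large deviations, they defined the turnaround surface as an equipotential
surface on which the normal acceleration vanishes, and they extended their
first-order result to scalar-tensor gravity \cite{GF2}. The existence of
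such a surface was not established. Bhattacharya and Tomaras \cite{BT}
computed the leading correction to $R_*$ in three axisymmetric models and
found that its angular average vanishes in the two static ones. Surfaces of
zero radial acceleration have been applied to galaxy groups \cite{Benisty},
and simulations indicate that a single turnaround scale describes even
strongly non-spherical clusters \cite{Korkidis}. Matter trapping surfaces
\cite{Maciel} and matter horizons \cite{Umeh} are related notions which
refer to a particular flow of matter. To our knowledge, there is no
non-perturbative result on the existence or the size of a turnaround surface
for a general mass distribution.

Here we show that the conditions of Ref.~\cite{GF2} are overdetermined: any
octupole moment, however small, makes them incompatible. We replace them by
another property of the turnaround sphere, namely that a free particle which
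leaves it never comes back. The resulting definition is covariant and
requires no symmetry. We prove a sharp lower bound on the enclosed volume,
valid for arbitrary shapes and time dependence
(Theorem~\ref{th:volume}). For structures contained in a ball of radius
$R_*/5$ we determine the surface through an evolution equation. If they are
also static, the first-order results of Refs.~\cite{GF1,GF2,BT} become an
exact statement: {\em the turnaround volume does not depend on the shape at
all} (Theorem~\ref{th:main}).

Several of our tools are borrowed. The definition is a timelike version of
the totally convex sets of Riemannian geometry \cite{CG}. The volume bound
adapts McCann's proof of the Brunn-Minkowski inequality \cite{McCann97},
whose Lorentzian counterparts are developed in Refs.~\cite{McCann18,CM}. The
fact that a cell bounded by force lines has a volume fixed by its mass
underlies gravitational allocation \cite{NSV,CPPR}.

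Section~\ref{sec:2} collects the properties of geodesics that we need. The
definition and the volume bound are given in Sec.~\ref{sec:3}, and
concentrated structures are treated in Sec.~\ref{sec:4}. Small
non-sphericities are discussed in Sec.~\ref{sec:5} and scalar-tensor gravity
in Sec.~\ref{sec:6}, while Sec.~\ref{sec:7} contains the conclusions. We set
$G=c=1$, write $|K|$ for the volume of a set and $B_r$ for the ball
$|\x|\le r$, and refer to Ref.~\cite{Schneider} for standard facts on convex
bodies.

\section{Timelike geodesics near an isolated structure}
\label{sec:2}

In the Newtonian gauge the perturbed FLRW line element is
\begin{equation}
\d s^2=-(1+2\Phi)\,\d t^2+a^2(t)(1-2\Phi)\,\d\bm{\chi}^2 .
\label{metric}
\end{equation}
For weak fields and slow motion well inside the Hubble radius, timelike
geodesics obey
$\ddot{\bm\chi}+2(\dot a/a)\dot{\bm\chi}=-a^{-2}\nabla_{\chi}\Phi$
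\cite{GF2}. In terms of the physical position $\x=a\bm\chi$, this is
\begin{equation}
\ddot\x=\F(t,\x)\equiv\kappa\,\x-\nabla\Phi
=\kappa\,\x-\int\frac{\z}{|\z|^3}\,\d m\,,\qquad
\nabla\cdot\F=3\kappa-4\pi\rho\,,
\label{eom}
\end{equation}
where $\z=\x-\y$, $\d m=\rho(t,\y)\,\d^3y$, and $\rho$ is the density in
excess of the background. Except where an exact metric is specified,
``geodesic'' means any solution of Eq.~(\ref{eom}), and our results are
exact statements about this equation. We assume, for all $t\in\mathbb R$,
that
\begin{itemize}
\item[i)] $\kappa$ is continuous and bounded, with $\kappa\ge\kappa_0>0$;
\item[ii)] $\rho\ge0$ is of class $C^1$, vanishes outside a fixed ball
$B_b$, and has its centre of mass at the origin;
\item[iii)] the total mass $M(t)$ stays between two positive constants.
\end{itemize}
The shape and the motion of the matter are otherwise arbitrary, and no
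restriction is placed on $b$ until Sec.~\ref{sec:4}.

\begin{lemma}\label{lem:two}
For small $\tau>0$, any two events $(t\pm\tau,\x_\pm)$ are joined by a
geodesic. With $\bar\x=(\x_++\x_-)/2$, it satisfies
\begin{equation}
\x(t)=\bar\x-\frac{\tau^2}{2}
\Big[\F(t,\bar\x)+\mathcal O(|\x_+-\x_-|)+o(1)\Big]
\label{two}
\end{equation}
as $\tau\to0$, uniformly for $\x_\pm$ in bounded sets.
\end{lemma}

\begin{proof}
On bounded time intervals $\F$ is uniformly Lipschitz in $\x$. For small
$\tau$ the integral equation of the two-point problem is therefore a
contraction, and its solution stays within $\mathcal O(\tau^2)$ of the
chord. Insert this estimate into
$\x(t)=\bar\x-\frac12\int_{-\tau}^{\tau}(\tau-|s|)\,\ddot\x(t+s)\,\d s$.
\end{proof}

We shall meet functions that are not known to be differentiable. Let
$\Dup u$ and $\Dlo u$ be the upper and lower limits of
$[u(t+\tau)+u(t-\tau)-2u(t)]/\tau^2$ as $\tau\to0$.

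\begin{lemma}\label{lem:max}
If $u$ is continuous and bounded above on $\mathbb R$, and
$\Dlo u\ge\kappa_0u$ wherever $u>0$, then $u\le0$.
\end{lemma}

\begin{proof}
Suppose that $u(t_1)>0$. For $\eta>0$, the function $u-\eta(t-t_1)^2$ has a
maximum at some $t_2$, with $u(t_2)\ge u(t_1)$. Then
$\kappa_0u(t_1)\le\Dlo u(t_2)\le2\eta$, which is false for small $\eta$.
\end{proof}

Our standard of comparison is the spherical shell that neither collapses nor
disperses. Its radius $R_s(t)$ is the solution of
\begin{equation}
\ddot R_s=\kappa R_s-\frac{M}{R_s^2}\,,\qquad
\inf R_*\le R_s\le\sup R_*\,.
\label{Rs}
\end{equation}
The two constants are lower and upper solutions of this equation. Hence
there is a solution between them on every finite interval and, by
compactness, on $\mathbb R$. It is unique by Lemma~\ref{lem:max}. For
constant $M$ and $\kappa$, $R_s=R_*$.

\section{General definition of turnaround surface}
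\label{sec:3}

\subsection{Why equipotential surfaces do not suffice}

Ref.~\cite{GF2} requires that, at some time, on a closed convex surface with
outward normal $\n$,
\begin{equation}
\Phi=\mbox{const.},\qquad \n\cdot\nabla\Phi=\kappa\,\x\cdot\n\,.
\label{GF}
\end{equation}
(The sign is the one that gives $M/r^2=\kappa r$ for a sphere.) These
equations prescribe both Dirichlet and Neumann data for a harmonic function.
The same problem arises for self-similar evaporating drops, where it is
known to select ellipsoids \cite{FHH}. We give a short derivation from a
classical theorem \cite{Dive,Nikliborc,DF}: a homogeneous convex body is an
ellipsoid if and only if its interior Newtonian potential is a quadratic
polynomial.

\begin{proposition}\label{prop:ell}
Let $W$ be a smooth convex body containing the matter in its interior. Then
(\ref{GF}) holds on $\partial W$ if and only if $W$ is an ellipsoid centred
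at the origin and, outside $W$,
\begin{equation}
\Phi(\x)=-\frac{\kappa}{4\pi}\oint_{\partial W}
\frac{\y\cdot\n}{|\x-\y|}\,\d S\,.
\label{layer}
\end{equation}
In particular, there is no such surface if any odd multipole moment of
$\rho$ is non-zero.
\end{proposition}

\begin{proof}
Let $U(\x)=\int_W\d^3y/|\x-\y|$. By the divergence theorem, the surface
integral in (\ref{layer}) equals $2U-\x\cdot\nabla U$.

Assume (\ref{GF}) and continue the exterior potential into $W$ as a
constant. The result is harmonic off $\partial W$, vanishes at infinity, and
its normal derivative jumps by $\kappa\,\x\cdot\n$. It is therefore given by
(\ref{layer}) everywhere, so $2U-\x\cdot\nabla U$ is constant in $W$. The
function $U$ is analytic in the interior of $W$, which contains the origin,
and $2-\x\cdot\nabla$ multiplies its Taylor term of degree $k$ by $2-k$.
Hence $U$ is a constant plus a quadratic form and $W$ is an ellipsoid. Its
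centre is the only critical point of $U$ in $W$, that is, the origin. The
potential (\ref{layer}) is then even in $\x$.

Conversely, $2U-\x\cdot\nabla U$ is constant inside a centred ellipsoid, and
the jump relation gives (\ref{GF}).
\end{proof}

\subsection{The surface of no return}

\begin{definition}
A closed set of events is a {\em no-return region} if it contains every
timelike geodesic segment whose endpoints it contains. The {\em turnaround
region} $\mathcal K$ is the intersection of all the no-return regions that
contain the matter of the structure. The {\em turnaround surface} $\Sigma_t$
is the boundary of its time slice $K(t)$.
\end{definition}

An intersection of no-return regions is again one, so $\mathcal K$ exists
and is unique in any spacetime. As a check, consider a star smaller than
$R_*=(3M/\Lambda)^{1/3}>3M$ in the exact Schwarzschild-de Sitter geometry.
Along a geodesic with angular momentum $J$, the second derivative of the
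areal radius with respect to proper time is
$\Lambda r/3-M/r^2+J^2(r-3M)/r^4$. This is positive for $r>R_*$, so
$r\le R_*$ is a no-return region. Moreover, every exterior event with
$r<R_*$ is the apex of a radial geodesic that begins and ends on the star.
Thus $\Sigma_t$ is the usual turnaround sphere.

Let us return to Eq.~(\ref{eom}).

\begin{lemma}\label{lem:convex}
$K(t)$ is a convex body with the origin in its interior. It depends
continuously on $t$ and is contained in $B_{R_s(t)+b}$.
\end{lemma}

\begin{proof}
Along a geodesic, wherever $r=|\x|>R_s+b$,
\begin{equation}
\ddot r\ge\frac{\x\cdot\F}{r}\ge\kappa r-\frac{M}{(r-b)^2}>\ddot R_s\,.
\label{ball}
\end{equation}
Hence $r-R_s-b$ has no positive local maximum. The set $r\le R_s+b$ is thus
a no-return region, and it contains $\mathcal K$.

Each point of $K(t)$ is joined to slightly earlier and later slices by
geodesics, which lie in $\mathcal K$. It is therefore a limit of points of
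$K(t')$ as $t'\to t$ from either side. Since $\mathcal K$ is closed and its
slices are uniformly bounded, $K(t)$ is continuous in the Hausdorff
distance.

Given two points of $K(t)$, approximate one from $K(t-\tau)$ and the other
from $K(t+\tau)$. Letting $\tau\to0$ in (\ref{two}) shows that their
midpoint belongs to $K(t)$, which is thus convex. Finally, the centre of
mass of a density lies in the interior of any convex set that contains its
support.
\end{proof}

\subsection{The turnaround volume}

We measure the size of $\Sigma_t$ by its volume radius $R(t)$, defined by
$|K(t)|=4\pi R^3/3$.

\begin{theorem}\label{th:volume}
For every mass distribution satisfying the assumptions of
Sec.~\ref{sec:2},
\begin{equation}
\Dup R\le\kappa R-\frac{M}{R^2}\qquad\mbox{and}\qquad
R_s\le R\le R_s+b\,.
\label{bound}
\end{equation}
The lower bound is attained by spherical structures with $b\le\inf R_s$.
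\end{theorem}

\begin{proof}
Fix $t$ and write $K=K(t)$, $K_\pm=K(t\pm\tau)$, $R_\pm=R(t\pm\tau)$, and
$\bar R=(R_++R_-)/2$. Let $T$ be the map that carries the uniform
probability measure on $K_-$ to that on $K_+$ with least mean square
displacement. By the theorems of Brenier and Caffarelli
\cite{Brenier,Caffarelli}, $T$ is the gradient of a convex function and a
smooth diffeomorphism between the interiors. Its Jacobian matrix is
symmetric and positive, with determinant $(R_+/R_-)^3$.

The map $\x\mapsto(\x+T\x)/2$ is strictly monotone, hence injective. By
Minkowski's determinant inequality its Jacobian is at least
$(\bar R/R_-)^3$. Its image $Q$ therefore satisfies
\begin{equation}
|Q|\ge\frac{4\pi}{3}\bar R^3 .
\label{BM}
\end{equation}

We claim that $\sup|T\x-\x|\to0$ as $\tau\to0$. Suppose that
$\x_j\to\x$ and $T_j\x_j\to\x'$ along a sequence $\tau_j\to0$, so that
$\x,\x'\in K$. Both measures tend to the uniform measure on $K$, and so the
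least mean square displacement tends to zero. Along a subsequence, then,
$T_j\bm w\to\bm w$ for almost every $\bm w\in K$. The monotonicity of $T_j$
gives $(\x'-\bm w)\cdot(\x-\bm w)\ge0$ for these $\bm w$, and by continuity
for all $\bm w\in K$. The choice $\bm w=(\x+\x')/2$ yields $\x=\x'$, which
proves the claim.

The geodesic from $(t-\tau,\x)$ to $(t+\tau,T\x)$ lies in $\mathcal K$. By
(\ref{two}) and the claim, the map
$\bm w\mapsto\bm w-\frac12\tau^2\F(t,\bm w)$ sends $Q$ into an
$o(\tau^2)$-neighbourhood of $K$. Since $K$ is convex, this neighbourhood
has volume $|K|+o(\tau^2)$. For small $\tau$ the map is injective, with
Jacobian $1-\frac12\tau^2\nabla\cdot\F+\mathcal O(\tau^4)$. Hence
\[
|Q|-\frac{\tau^2}{2}\int_Q\nabla\cdot\F\,\d^3x\le|K|+o(\tau^2)\,.
\]
The set $Q$ lies in an $o(1)$-neighbourhood of $K$, and $|Q|\ge|K|-o(1)$ by
(\ref{BM}). We may therefore replace $Q$ with $K$ in the integral. Using
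(\ref{BM}) and $\bar R^3-R^3\ge3R^2(\bar R-R)$, we obtain
\begin{equation}
4\pi R^2\,\Dup R\le\int_K\nabla\cdot\F\,\d^3x\,.
\label{flux}
\end{equation}
The right-hand side is $4\pi(\kappa R^3-M)$, which proves the first
inequality.

It follows that $u=R_s-R$ obeys $\Dlo u\ge\kappa u$ wherever $u>0$, so
$R\ge R_s$ by Lemma~\ref{lem:max}. The upper bound comes from
Lemma~\ref{lem:convex}. For a spherical structure with $b\le\inf R_s$,
(\ref{ball}) holds for all $r>R_s$ with $M/r^2$ in place of $M/(r-b)^2$, so
that $K(t)\subset B_{R_s}$ and $R=R_s$.
\end{proof}

For static spacetimes the lower bound has an exact relativistic version.

\begin{proposition}\label{prop:GR}
Let $\d s^2=-N^2\d t^2+\gamma_{ij}\d x^i\d x^j$, with $N>0$, be a static
solution of the Einstein equations with $\Lambda>0$, energy density
$\varepsilon$, and mean pressure $P$. If $K$ is compact, then
\begin{equation}
\int_KN\,\d V\ge\frac{4\pi M_T}{\Lambda}\,,
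\end{equation}
where $M_T=\int(\varepsilon+3P)N\,\d V$ is the Tolman mass. Equality holds
for the spherical star considered above.
\end{proposition}

\begin{proof}
By uniqueness, $K$ does not depend on $t$. A particle momentarily at rest at
$y$ is found, at proper times $\pm\tau$, at one and the same point
$x=y-\frac12\tau^2\nabla\ln N+o(\tau^2)$. This relation is locally
invertible for small $\tau$, and $x\in K$ implies $y\in K$. Thus
$x+s\nabla N$ lies within $o(s)$ of $K$ as $s\to0^+$, for every $x\in K$.
This is Nagumo's criterion \cite{Nagumo} for the forward flow of $\nabla N$
to map $K$ into itself. The flow cannot then increase the volume of $K$, so
$\int_K\nabla^2N\,\d V\le0$. The Einstein equation
$\nabla^2N=[4\pi(\varepsilon+3P)-\Lambda]N$ gives the result. For the
spherical star, $\nabla N=0$ on $\partial K$ and the integral vanishes.
\end{proof}

\section{Concentrated structures of arbitrary shape}
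\label{sec:4}

We now assume that
\begin{equation}
b\le R_*(t)/5\qquad\mbox{for all }t\,.
\label{conc}
\end{equation}
For $\kappa=\Lambda/3$, this says that the mean density in $B_b$ is at least
$250\rho_\Lambda$, about 175 times the present critical density. Inside
$B_b$ the matter may form a disc, a filament, or any number of merging
clumps.

A convex body is described by its support function $g(\n)$, the maximum of
$\x\cdot\n$ over the body. It is strictly convex precisely when $g$ is of
class $C^1$. The boundary point with outward normal $\n$ is then
$\X=g\,\n+\nabla_Sg$, where $\nabla_S$ is the gradient on the unit sphere.
We call a bounded family of support functions $g(t,\n)$ {\em admissible} if
it is $C^2$ in $t$ and $C^1$ in $\n$, if $\X(t,\n)$ is continuous, and if
\begin{equation}
g\ge r_0\equiv17b/4\,,\qquad|\nabla_Sg|\le b\,.
\end{equation}

\begin{theorem}\label{th:main}
Assume (\ref{conc}).
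\begin{itemize}
\item[a)] The support function $h(t,\n)$ of $K(t)$ is the unique admissible
solution of
\begin{equation}
\partial_t^2h=\n\cdot\F\big(t,\,h\,\n+\nabla_Sh\big)\,.
\label{PDE}
\end{equation}
\item[b)] Every geodesic that is bounded for all times lies in $\mathcal K$.
Every geodesic that leaves $\mathcal K$ escapes to infinity.
\item[c)] If $\rho$ and $\kappa=\Lambda/3$ do not depend on time, then
$\n\cdot\F=0$ on the turnaround surface and
\begin{equation}
|K|=\frac{4\pi M}{\Lambda}\,,\qquad\mbox{that is,}\qquad R=R_*\,.
\label{exact}
\end{equation}
Any closed $C^1$ surface that surrounds the matter and on which
$\n\cdot\F=0$ coincides with the turnaround surface.
\end{itemize}
\end{theorem}

Equation~(\ref{PDE}) states that each tangent plane of $\Sigma_t$ has the
normal acceleration of a free particle at the point of contact. In spherical
symmetry it reduces to (\ref{Rs}). In the static case it retains the second
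of the conditions (\ref{GF}) and drops the first. By part c), our surface
then agrees with that of Ref.~\cite{GF2} whenever the latter exists around
the matter.

\begin{proof}
An admissible solution of (\ref{PDE}) is constructed in the appendix. Let
$g$ be any such solution, $C(t)$ the corresponding bodies, and $\X(t,\n)$
their boundary points. We show that $C(t)=K(t)$.

The matrix $A_{ij}=\partial_iF_j$ is, outside the matter,
\begin{equation}
A_{ij}=\kappa\,\delta_{ij}
+\int\frac{3z_iz_j-|\z|^2\delta_{ij}}{|\z|^5}\,\d m\,.
\label{A}
\end{equation}
Decompose $\z=z_n\n+\z_\perp$. At a point $\x=p\,\n+\q$ with $\q\perp\n$,
$|\q|\le b$, and $p\ge3b$, we have $|\z_\perp|\le2b\le z_n$, and so
$A_{nn}\equiv\n\cdot A\n\ge\kappa$. Therefore
\begin{equation}
\n\cdot\big[\F(t,p_2\n+\q)-\F(t,p_1\n+\q)\big]\ge\kappa\,(p_2-p_1)
\qquad\mbox{for}\quad p_2\ge p_1\ge3b\,.
\label{mono}
\end{equation}

{\em Step 1: $K(t)\subset C(t)$.} Let $u(t)$ be the distance of a geodesic
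$\x(t)$ from $C(t)$. If $u(t_0)>0$, then $\x(t_0)=\X(t_0,\n)+u(t_0)\,\n$ for
some $\n$. For this fixed $\n$ we have $u(t)\ge\x(t)\cdot\n-g(t,\n)$, with
equality at $t_0$. By (\ref{PDE}) and (\ref{mono}), at $t_0$,
\begin{equation}
\Dlo u\ge\n\cdot\big[\F(t_0,\X+u\,\n)-\F(t_0,\X)\big]\ge\kappa\,u\,.
\label{escape}
\end{equation}
Thus $u$ has no positive local maximum. The bodies $C(t)$ form a no-return
region, which contains the matter and hence $\mathcal K$.

{\em Step 2: $h\ge4b$.} By Lemma~\ref{lem:convex}, the function
$r(t)=\min_{\n}h(t,\n)$ is positive and continuous, and
$B_{r(t)}\subset K(t)$. Let $\n$ attain the minimum at time $t$. The
geodesic joining the events $(t\pm\tau,\,r(t\pm\tau)\,\n)$ lies in
$\mathcal K$, so it has $\x(t)\cdot\n\le r(t)$. By (\ref{two}),
$\Dup r\le\n\cdot\F(t,r\n)$. At the point $r\n$, every mass element has
$z_n\ge0$ and $|\z|\le r+b$, while $\int z_n\,\d m=Mr$. Therefore
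\[
\Dup r\le r\left[\kappa-\frac{M}{(r+b)^3}\right]<0
\qquad\mbox{wherever }r<4b\,.
\]
Suppose that there is a maximal open interval on which $r<4b$. On it $r$ is
concave, non-constant, and positive, so the interval is not $\mathbb R$. It
cannot be bounded or a half-line either, because a positive concave function
equal to $4b$ at the finite endpoints is at least $4b$. Hence $r\ge4b$.

{\em Step 3: $C(t)\subset K(t)$.} The Hausdorff distance between the two
bodies, $\delta(t)=\max_{\n}(g-h)$, is bounded and continuous. Fix $t$ and a
maximizing $\n$, and write $\X=\X(t,\n)$. Choose $\Y_\pm\in K(t\pm\tau)$
within distance $\delta(t\pm\tau)$ of $\X(t\pm\tau,\n)$, so that
\[
\n\cdot\Y_\pm\ge g(t\pm\tau,\n)-\delta(t\pm\tau)\,.
\]
Any limit point $\Y$ of $\Y_\pm$ as $\tau\to0$ lies in $K(t)$. It satisfies
$|\X-\Y|\le\delta$ and $\n\cdot(\X-\Y)\ge g-h=\delta$, whence
$\Y=\X-\delta\,\n$. The geodesic joining $(t\pm\tau,\Y_\pm)$ lies in
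$\mathcal K$, so (\ref{two}) gives
\[
g(t,\n)-\delta(t)=h(t,\n)\ge
\frac12\sum_\pm\big[g(t\pm\tau,\n)-\delta(t\pm\tau)\big]
-\frac{\tau^2}{2}\,\n\cdot\F(t,\Y)+o(\tau^2)\,.
\]
Consequently
$\Dlo\delta\ge\n\cdot[\F(t,\X)-\F(t,\Y)]\ge\kappa\delta$, where (\ref{mono})
applies because $\n\cdot\Y=h\ge4b$. Lemma~\ref{lem:max} yields $\delta=0$,
which proves a).

The first statement of b) follows from (\ref{escape}) and
Lemma~\ref{lem:max}. After a geodesic leaves $\mathcal K$, its distance $u$
is positive and convex and starts from zero, so it grows without bound.

In case c), $K$ is time-independent by uniqueness. Equation~(\ref{PDE}) then
says that $\n\cdot\F=0$ for every outward normal at every boundary point,
and the divergence theorem gives $3\kappa|K|=4\pi M$. Let $W$ be the compact
region bounded by another surface as in the statement. By Nagumo's
criterion, the flow of $\F$ preserves $K$ and $W$ in both directions, and
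hence it preserves $K\cap W$. The integral of $\nabla\cdot\F$ over a compact
invariant set vanishes. All three sets contain the whole mass, so they have
the same volume. Since $K$ and $W$ are the closures of their interiors, they
coincide.
\end{proof}

\section{Small non-sphericities}
\label{sec:5}

Let $M$ and $\kappa$ be constant and let (\ref{conc}) hold, but allow the
shape of the structure to change in time. Write
\begin{equation}
\Phi=-\frac Mr+\Phi_1(t,\x)\,,\qquad
\epsilon=\frac{R_*}{M}\,\sup_{t,\;|\x|=2R_*/5}|\Phi_1|\,.
\end{equation}
Since there is no dipole moment, $\epsilon=\mathcal O(b^2/R_*^2)$ for any
shape.

\begin{proposition}\label{prop:small}
For small $\epsilon$, $h=R_*+h_1+\mathcal O(\epsilon^2R_*)$ uniformly in $t$
and $\n$, where
\begin{equation}
h_1(t,\n)=\frac{1}{2\sqrt{3\kappa}}\int_{-\infty}^{\infty}
{\rm e}^{-\sqrt{3\kappa}\,|t-t'|}\,
\partial_r\Phi_1(t',R_*\n)\,\d t'\,.
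\label{h1}
\end{equation}
Moreover, $0\le R/R_*-1\le\mathcal O(\epsilon^2)$.
\end{proposition}

\begin{proof}
Use units in which $R_*=\kappa=1$. Since $\Phi_1$ is harmonic outside $B_b$
and decays at infinity, its spatial derivatives are $\mathcal O(\epsilon)$
for $r\ge1/2$. Hence $h_1$ and $\nabla_Sh_1$ are $\mathcal O(\epsilon)$.
Because $\ddot h_1=3h_1-\partial_r\Phi_1$, the function $g=1+h_1$ satisfies
(\ref{PDE}) up to an error of at most $c\,\epsilon^2$, with $c$ a numerical
constant.

At a maximum of $\pm(h-g)$ over the sphere, $\nabla_Sh=\nabla_Sg$. Keeping
this $\n$ fixed as in Step 1 and using (\ref{mono}), we find that
$u=\max_{\n}[\pm(h-g)]$ obeys $\Dlo u\ge u-c\,\epsilon^2$ wherever $u>0$.
Lemma~\ref{lem:max}, applied to $u-c\,\epsilon^2$, gives
$|h-g|\le c\,\epsilon^2$.

By Urysohn's inequality, $R$ does not exceed the angular average of $h$, and
the average of $h_1$ vanishes by Gauss's law. The lower bound on $R$ is
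Theorem~\ref{th:volume}.
\end{proof}

For example, a multipole
$\Phi_1=-(M/r)(R_*/r)^\ell\,Y_\ell(\n)\cos\nu t$, with $Y_\ell$ a spherical
harmonic of small amplitude, displaces the surface by
\begin{equation}
\frac{h_1}{R_*}=\frac{(\ell+1)\,\kappa}{3\kappa+\nu^2}\,
Y_\ell(\n)\cos\nu t\,.
\label{multipole}
\end{equation}
For $\ell=2$ and $\nu=0$ this reproduces the result of Ref.~\cite{BT} for a
spheroid. A static equipotential surface is displaced by $R_*Y_\ell$, which
agrees with (\ref{multipole}) only for $\ell=2$, as
Proposition~\ref{prop:ell} leads one to expect.

Refs.~\cite{GF1,GF2} find no first-order effect under the assumption that
the gradient of the non-spherical potential is of second order. Without that
assumption, the shape of the surface does change at first order. Its volume
changes at most at second order, and not at all if the structure is static.

\section{Scalar-tensor gravity}
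\label{sec:6}

In scalar-tensor gravity the two potentials in (\ref{metric}) differ, and
slow particles respond only to the one in $g_{00}=-(1+2\Psi)$. In the linear
quasi-static regime, for an unscreened scalar of mass $\mu\ge0$,
\begin{equation}
\F=\kappa\,\x-\nabla\Psi\,,\qquad
\Psi=-\int\frac{1+\alpha\,{\rm e}^{-\mu|\z|}}{|\z|}\,\d m\,,
\label{Yukawa}
\end{equation}
where $\alpha=1/(2\omega+3)\ge0$ and $\omega$ is the Brans-Dicke parameter
\cite{Perivolaropoulos}. Metric $f(R)$ gravity has $\alpha=1/3$. The
definition of $\Sigma_t$ needs no change.

For $\mu=0$, Theorems~\ref{th:volume} and \ref{th:main} and
Propositions~\ref{prop:ell} and \ref{prop:small} hold with $M$ replaced by
$(1+\alpha)M$. In particular, the exact volume (\ref{exact}) becomes
$4\pi(1+\alpha)M/(3\kappa)$.

For $\mu>0$ Gauss's law fails, but the volume bound survives. A unit point
mass exerts the attraction
$w(r)=[1+\alpha(1+\mu r){\rm e}^{-\mu r}]/r^2$, which decreases with $r$. As
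in Sec.~\ref{sec:2}, the equation $\ddot R_s=\kappa R_s-Mw(R_s)$ has a
unique solution lying between positive constants.

\begin{theorem}
For the force (\ref{Yukawa}) and every mass distribution satisfying the
assumptions of Sec.~\ref{sec:2},
\begin{equation}
\Dup R\le\kappa R-Mw(R)\qquad\mbox{and}\qquad R_s\le R\le R_s+b\,.
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:convex} holds with $w(r-b)$ in place of $(r-b)^{-2}$, and the
derivation of (\ref{flux}) did not use the form of $\F$. Now
\[
\nabla\cdot\F=3\kappa-4\pi(1+\alpha)\rho
+\alpha\mu^2\int\frac{{\rm e}^{-\mu|\z|}}{|\z|}\,\d m\,.
\]
Among sets of given volume, the integral of a decreasing function of
$|\x-\y|$ is largest for the ball centred at $\y$. Hence
\[
\mu^2\int_K\frac{{\rm e}^{-\mu|\x-\y|}}{|\x-\y|}\,\d^3x
\le4\pi\left[1-(1+\mu R)\,{\rm e}^{-\mu R}\right],
\]
and $\int_K\nabla\cdot\F\,\d^3x\le4\pi R^2[\kappa R-Mw(R)]$.
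Equation~(\ref{flux}) and Lemma~\ref{lem:max} complete the proof.
\end{proof}

The lower bound is again optimal, as the limit $b\to0$ shows.

\section{Discussion and conclusions}
\label{sec:7}

The turnaround sphere of a static mass is at once an equipotential surface,
a surface of zero normal acceleration, and a surface of no return. The first
two properties are compatible only on ellipsoids, whereas the third defines
a surface for every isolated structure. With this definition, the spherical
model gives the smallest possible turnaround volume, both in general
relativity and in unscreened scalar-tensor gravity.

For static structures satisfying (\ref{conc}), the spherical model gives the
exact volume. All bound orbits then lie in a convex region of mean density
$\Lambda/4\pi=2\rho_\Lambda$. The bound of Pavlidou and Tomaras \cite{PT}
therefore holds for any shape, provided that it is stated for the volume.
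The extent of the surface in a given direction can exceed $R_*$, as
(\ref{multipole}) shows, so a test based on a single direction is sensitive
to the shape.

These results have limitations. Apart from Proposition~\ref{prop:GR}, they
concern the weak-field equation of motion with a prescribed, isolated
source, and external tides and screening are not included. We do not claim
that the constant $1/5$ is optimal. For structures with extended envelopes
we have proved only the bounds (\ref{bound}).

Like an event horizon, $\Sigma_t$ also depends on the future, with the time
scale $(3\kappa)^{-1/2}$ visible in (\ref{h1}). It generalizes the maximum
turnaround radius, not the present zero-velocity radius of the infalling
matter. If the assumptions of Sec.~\ref{sec:2} hold only for $t\ge t_0$, as
in our universe, $\mathcal K$ can be defined using that epoch alone. The
differential inequality in (\ref{bound}) is local in time and remains valid.
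The proof of Lemma~\ref{lem:max}, applied to
$R_s-R-c\,{\rm e}^{-\sqrt{\kappa_0}(t-t_0)}$ with $c>\sup R_s$, then gives
the lower bound up to this decaying term. How closely the observed
zero-velocity surfaces approach $\Sigma_t$ remains to be determined.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we construct an admissible solution of (\ref{PDE}) under the assumption
(\ref{conc}). Let $r_1=b+\sup R_*$. Let $\mathscr C$ be the class of smooth
convex bodies with
\[
r_0\le g\le r_1\,,\qquad|\nabla_Sg|\le b\,,\qquad
\mbox{all normal curvatures}\ge k_0\,,
\]
where $k_0\in(0,1/r_1]$ is fixed below. The principal radii of curvature are
the eigenvalues of ${\rm Hess}_S\,g+g\,{\rm Id}$, which is linear in $g$.
Hence $\mathscr C$ is closed under Minkowski averaging, and its support
functions are bounded in $C^2$. Let $\phi^t_s$ be the flow of
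$\x'=-\F(t,\x)$ with $t$ frozen, where a prime denotes $\d/\d s$.

\begin{lemma}\label{lem:class}
For sufficiently small $k_0$, $\phi^t_s$ maps $\mathscr C$ into itself for
all $t$ and all $s\ge0$.
\end{lemma}

\begin{proof}
At a point $\x=r\n$ with $r>b$, one has
$(r+b)z_n-|\z|^2\ge(r-b)(b+\y\cdot\n)\ge0$, so the radial attraction is at
least $M/(r+b)^2$. Since $r_0(r_0+b)^2<118\,b^3<R_*^3$, $\F$ points inward
on $\partial B_{r_0}$. It points outward on $\partial B_{r_1}$, where the
attraction is at most $M/R_*^2<\kappa r_1$. A flowing body therefore always
contains $B_{r_0}$ and is contained in $B_{r_1}$.

For the other two conditions it suffices, by compactness, to show that they
improve strictly wherever a body of $\mathscr C$ saturates them. Write a
boundary point as $\x=p\,\n+\q$, with $p=g\ge r_0$ and $\q=\nabla_Sg$. For
every mass element,
\begin{equation}
z_n-2|\z_\perp|\ge r_0-2b-\big(\y\cdot\n+2|\y_\perp|\big)
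\ge\left(\tfrac94-\sqrt5\right)b>0\,.
\label{cone}
\end{equation}
Tangent vectors evolve according to $\e'=-A\e$, and so the normal obeys
$\n'=A\n-A_{nn}\n$. From $|\q|^2=|\x|^2-p^2$ and (\ref{A}),
\begin{equation}
\tfrac12\big(|\q|^2\big)'=-\q\cdot\F-p\,\q\cdot A\n
=-\kappa|\q|^2-\int(\q\cdot\z)\,\frac{3pz_n-|\z|^2}{|\z|^5}\,\d m\,.
\end{equation}
By (\ref{cone}) and $z_n\le2p$, we have $|\z|^2<\frac54z_n^2<3pz_n$. If
$|\q|=b$, then also $\q\cdot\z=b^2-\q\cdot\y\ge0$, and $|\q|$ strictly
decreases.

Next, let $\bm\gamma(\sigma)$ be a curve on the boundary carried by the
flow, with tangent $\e=\bm\gamma_\sigma$. Its normal curvature is
$k=-\n\cdot\bm\gamma_{\sigma\sigma}/|\e|^2$, and
$\bm\gamma_{\sigma\sigma}'=-A\bm\gamma_{\sigma\sigma}
-e^ie^j\partial_i\partial_j\F$. At an instant when $|\e|=1$, this gives
\begin{equation}
k'=\big(2\,\e\cdot A\e-A_{nn}\big)\,k
+\int\frac{3z_n\left[|\z|^2-5(\z\cdot\e)^2\right]}{|\z|^7}\,\d m\,.
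\end{equation}
The square bracket is at least $z_n^2-4|\z_\perp|^2$. By (\ref{cone}) and
$|\z|\le r_1+b$, the integral exceeds a constant $c_0>0$. The coefficient of
$k$ is bounded in absolute value by a constant $c_1$. Neither constant
depends on $t$, on the body, or on $k_0$. If $k_0<c_0/c_1$, then $k'>0$
wherever $k=k_0$.
\end{proof}

Fix a small $\tau>0$. For $t\in\tau\mathbb Z$, define $C_0(t)=B_{r_1}$ and
\begin{equation}
C_{j+1}(t)=\phi^t_{\tau^2/2}
\left(\frac{C_j(t-\tau)+C_j(t+\tau)}{2}\right).
\end{equation}
All these bodies belong to $\mathscr C$ by Lemma~\ref{lem:class}. Since
$C_1\subset C_0$ and both operations preserve inclusions, they decrease with
$j$. Their support functions are bounded in $C^2$, so they converge in $C^1$
to a support function $g_\tau(t,\cdot)$.

Along the flow, a support function obeys $g'=-\n\cdot\F(t,\X)$ at fixed
$\n$. During a flow time $\tau^2/2$ it changes by $\mathcal O(\tau^2)$, and
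by interpolation with the $C^2$ bound $\X$ changes by $\mathcal O(\tau)$.
Letting $j\to\infty$, we find, uniformly in $t$ and $\n$,
\begin{equation}
\frac{g_\tau(t+\tau)+g_\tau(t-\tau)-2g_\tau(t)}{\tau^2}
=\n\cdot\F\big(t,\,g_\tau\n+\nabla_Sg_\tau\big)+\mathcal O(\tau)\,.
\label{discrete}
\end{equation}
The functions $g_\tau$ and their second difference quotients are uniformly
bounded, and hence so are their first difference quotients. Interpolated
linearly in $t$, they are uniformly Lipschitz in $t$ and have uniformly
Lipschitz gradients in $\n$. By the Arzel\`a-Ascoli theorem and
interpolation, $g_\tau$ and $\nabla_Sg_\tau$ converge locally uniformly
along a sequence $\tau\to0$.

The limit $g$ is a family of support functions with $r_0\le g\le r_1$,
$|\nabla_Sg|\le b$, and $\X$ continuous. By (\ref{discrete}), it satisfies
(\ref{PDE}) for each $\n$ in the sense of distributions in $t$. The
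right-hand side is continuous, so $g$ is $C^2$ in $t$ and is an admissible
solution.

\end{document}
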